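\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simplifying Trajectory Streams with Running Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheng, Huang, and Jiang (SoCG 2025) showed that a polygonal curve in $\real^d$ can be simplified in one pass, with Fr\'echet error at most $(1+\eps)\delta$ and at most $2\,\mathrm{opt}-2$ vertices, where $\mathrm{opt}$ is the smallest size attainable with error $\delta$. Their working storage is $O(\eps^{-\alpha})$ for $\alpha = 2(d-1)\lfloor d/2\rfloor^2+d$. The proof follows an evolving family of convex polytopes and counts their facets by a geometric charging argument.

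We give a short elementary proof. Whether a segment with a given start stabs a sequence of translates of a polytope in order can be read from a table of running maxima, indexed by pairs of facet normals. No polytope has to be constructed and no faces have to be counted. The bounds also improve, to $O(\eps^{-2(d-1)})$ working storage and $O(\eps^{-3(d-1)})$ time per vertex. We then give a short proof of their companion theorem, in which the size is prescribed and the error is to be minimized.
\end{abstract}

\section{Introduction}

A tracking device reports its position again and again, and the reports form a polygonal curve that is often too long to store or transmit. The device should therefore simplify the curve while producing it. It has little memory, it must finish with one position before the next one comes, and it cannot take back what it has already sent. Even so, one would like the result to be nearly as small as possible and close to the whole trajectory.

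Closeness is measured by the \emph{Fr\'echet distance}. A \emph{matching} of two curves $\sigma$ and $\tau$ is a simultaneous continuous traversal of both from start to end, in which either point may pause but neither may move backward. Its cost is the largest distance between the two moving points, and $d_F(\sigma,\tau)$ is the least cost of a matching. For polygonal curves the least cost is attained, and $d_F$ obeys the triangle inequality; see~\cite{AG}.

Let $\tau=(v_1,v_2,\ldots)$ be a polygonal curve in $\real^d$, where $d\ge 2$ is a constant, and let $|\cdot|$ count the vertices of a curve. In \emph{$\delta$-simplification} the error $\delta$ is given, and the benchmark is $\kappa(\tau,\delta)$, the least $k\geq 2$ such that $d_F(\gamma,\tau)\le\delta$ for some curve $\gamma$ with $|\gamma|\le k$.\footnote{A point is thus counted as a degenerate segment. This convention is implicit in~\cite{CHJ}, since the size bound $2\kappa-2$ cannot hold with $\kappa=1$.} In \emph{$k$-simplification} the size $k\ge 2$ is given, and the benchmark is $\delta^*(\tau)=\inf\{d_F(\gamma,\tau): |\gamma|\le k\}$. Vertices may be placed anywhere in both problems.

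We write $\tau[v_s,v_i]$ for $(v_s,\ldots,v_i)$, $B(v,\rho)$ for the closed ball with center $v$ and radius $\rho$, and $d(y,xz)$ for the distance from a point $y$ to a segment $xz$. Segments are directed and may be degenerate. The curve $\pi_1\circ\pi_2$ lists the vertices of $\pi_1$ and then those of $\pi_2$. Matching the two connecting edges by linear interpolation gives
\begin{equation}\label{eq:concat}
d_F(\pi_1\circ\pi_2,\ \pi_1'\circ\pi_2')\le\max\{d_F(\pi_1,\pi_1'),\ d_F(\pi_2,\pi_2')\}.
\end{equation}
In particular, moving each vertex of a curve by at most $\rho$ moves the curve by at most $\rho$ in Fr\'echet distance. All time and storage bounds are worst-case bounds on the real RAM.

\subsection{Related works}

\noindent{\bf Static simplification.} Guibas et al.~\cite{GHMS} treated simplification in the plane as the problem of stabbing neighborhoods of the vertices in order. In $\real^d$, van de Kerkhof et al.~\cite{KKLMW} obtained error $(1+\eps)\delta$ with about twice the optimal size in near-quadratic time. Cheng and Huang~\cite{CH} brought the size ratio arbitrarily close to one with a larger polynomial running time. These algorithms need access to the whole curve.

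\vspace{5pt}

\noindent{\bf Streaming simplification.} Cheng, Huang, and Jiang~\cite{CHJ} proved the two results that concern us. Let $\alpha=2(d-1)\lfloor d/2\rfloor^2+d$. Let $\lambda=\log\frac1\eps$ if $d\le 3$, and let $\lambda=1$ otherwise. Here $\tau$ is the part of the stream read so far.
\begin{enumerate}[(A)]
\item For $\delta>0$ and $\eps\in(0,1)$, one can produce a curve $\sigma$ with $d_F(\sigma,\tau)\le(1+\eps)\delta$ and $|\sigma|\le2\kappa(\tau,\delta)-2$, using $O(\eps^{-\alpha})$ working storage and $O(\lambda\eps^{-\alpha})$ time per vertex. The curve $\sigma$ is made of vertices that have been emitted irrevocably, followed by vertices in the working storage.
\item For $k\ge2$ and $\eps\in(0,\frac1{17})$, one can keep in memory a curve $\sigma$ with $|\sigma|\le 2k-2$ and $d_F(\sigma,\tau)\le(1+\eps)\delta^*(\tau)$, using $O((k\eps^{-1}+\eps^{-(\alpha+1)})\log\frac1\eps)$ working storage and $O(\lambda k\eps^{-(\alpha+1)}\log\frac1\eps)$ time per vertex.
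\end{enumerate}
We know of no other proof of either result. Liu and Wang~\cite{LW} recently used (A), with the same exponent $\alpha$, to approximate the Fr\'echet distance. An earlier planar algorithm of Abam et al.~\cite{ABHZ} keeps $2k$ input vertices and comes within a factor $4\sqrt2+\eps$ of the best error attainable with $k$ input vertices. For other error measures, there are one-pass methods that intersect cones of admissible directions~\cite{SG}. Lin et al.~\cite{LJMZH} keep such an intersection small by using polygons with fixed edge directions.

\vspace{5pt}

\noindent{\bf Discrete Fr\'echet distance.} Driemel, Psarros, and Schmidt~\cite{DPS} handle streaming $k$-simplification under the discrete Fr\'echet distance by simplifying the current output again, with a larger tolerance, whenever it becomes too long. Filtser and Filtser~\cite{FF} reach the ratio $1+\eps$ by doing this for many tolerances in parallel. The proof of (B) in~\cite{CHJ} builds on their scheme, and so does ours.

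\subsection{Our results}

We prove (A) and (B) from first principles. Since $\alpha\ge3d-2$, the bounds below are smaller than those in (A) and (B) in every dimension.

\vspace{5pt}

\noindent{\bf Streaming $\pmb{\delta}$-simplification.} Theorem~\ref{thm:delta} gives the guarantees of (A) with $O(\eps^{-2(d-1)})$ working storage and $O(\eps^{-3(d-1)})$ time per vertex. For $d=2,3,4$, the storage exponent falls from $4,7,28$ to $2,4,6$.

The outline is that of~\cite{CHJ}: cut the stream greedily into pieces that one segment can follow, try finitely many starts for the segment, and replace the balls around the vertices by translates of one polytope. The difficulty is to remember, in bounded space, which segments still stab all these polytopes in order. In~\cite{CHJ}, the region of possible endpoints is rebuilt at every vertex from the shadow of the previous region. Its facets are divided into two kinds. Those through the start are traced back to $(d-2)$-faces of earlier regions and charged to ordered pairs of normals, and a geometric case analysis shows that no pair is charged twice. The upper bound theorem and an optimal convex hull algorithm then give the storage and the time.

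Lemma~\ref{lem:test} replaces all of these steps. We write ordered stabbing as a system of inequalities and eliminate the positions of the stabbing points, in the manner of Fourier and Motzkin. What remains are lower bounds on $\ip{\phi}{x}$ and on $\ip{\psi}{x}/\ip{\phi}{x}$, where $x$ is the displacement of the segment and $\phi,\psi$ are facet normals. Of several lower bounds on the same quantity, only the largest matters. So the pairs of normals, which serve in~\cite{CHJ} as an accounting device, become the indices of a table of running maxima. The argument needs no general position assumption.

Three other ingredients are known. The Fr\'echet distance to a segment is governed by pairs of vertices~\cite{AG,BMO}; both ends of a segment can be rounded to finite sets~\cite{DH}; and $O(\eps^{-(d-1)/2})$ halfspaces suffice to approximate a ball~\cite{Dudley}. We prove the forms that we use.

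\vspace{5pt}

\noindent{\bf Streaming $\pmb{k}$-simplification.} Theorem~\ref{thm:k} gives the guarantees of (B), for all $\eps\in(0,1)$, with $O((k\eps^{-1}+\eps^{-(2d-1)})\log\frac2\eps)$ working storage and $O(k\eps^{-(3d-2)}\log\frac2\eps)$ time per vertex. The analysis in~\cite{CHJ} identifies in hindsight the right one among many independent runs and follows its history. We keep the runs in a single queue, so that one three-part invariant suffices.

\section{Streaming $\pmb{\delta}$-simplification}

Fix $\eps\in(0,1)$ and $\delta\ge0$. A segment $pq$ \emph{stabs the sets $O_s,\ldots,O_i$ in order} if there are $0\le t_s\le\cdots\le t_i\le1$ with $p+t_b(q-p)\in O_b$ for all $b$.

A \emph{$\theta$-net} is a set of unit vectors that has a member within distance $\theta$ of every unit vector. To get one of size $O(\theta^{1-d})$, put a grid of spacing at most $\theta/\sqrt d$ on each facet of $[-1,1]^d$ and normalize the grid points. This works because normalization does not increase distances between vectors of length at least one.

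Let $U$ be such a net for $\theta=\eps/3$, and let $N$ be one for $\theta=\sqrt{2\eps/3}$. Both $|U|$ and $|N|^2$ are $O(\eps^{1-d})$. Put $r=(1+\eps/3)\delta$ and
\[
K_v=\{y\in\real^d:\ \ip{\phi}{v-y}\le r\ \text{ for all }\phi\in N\}.
\]
Then
\begin{equation}\label{eq:sandwich}
B(v,r)\subseteq K_v\subseteq B(v,(1+\eps)\delta).
\end{equation}
The first inclusion is clear. For the second, take $y\in K_v\setminus\{v\}$, let $u$ be the unit vector along $v-y$, and let $\phi\in N$ be nearest to $u$. As $\ip{\phi}{u}=1-\frac12\|\phi-u\|^2\ge1-\eps/3$, we get $\|v-y\|\le r/(1-\eps/3)\le(1+\eps)\delta$.

\subsection{Algorithm}

The algorithm cuts the stream into \emph{blocks} of consecutive vertices and replaces each block by at most two points. Suppose that the current block begins at $v_s$ and that $v_i$ has just arrived. We look for a segment $pq$, with $p\in v_s+\delta U$ and $q\in v_i+\delta U$, that stabs $K_{v_s},\ldots,K_{v_i}$ in order. If there is one, $v_i$ joins the block. If not, $v_i$ opens a new block.

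Fix a start $p$, which we leave out of the notation, and let $\ell_b[\phi]=\ip{\phi}{v_b-p}-r$. By the definition of $K_{v_b}$,
\begin{equation}\label{eq:member}
p+tx\in K_{v_b}\quad\Longleftrightarrow\quad t\,\ip{\phi}{x}\ge\ell_b[\phi]\ \text{ for all }\phi\in N.
\end{equation}
An inequality with a positive right side bounds $t$ from below. Any other holds at $t=0$, so for $t \geq 0$ it can only bound $t$ from above. Stabbing in order requires each lower bound to respect the upper bounds of the same and later vertices. This suggests keeping, for all $\phi,\psi\in N$, the numbers
\begin{align*}
A_i[\phi]&=\max\bigl\{\ell_b[\phi]:\ s\le b\le i\bigr\},\\
R_i[\phi,\psi]&=\max\bigl\{\ell_b[\psi]/A_b[\phi]:\ s\le b\le i,\ \ \ell_b[\psi]\le0<A_b[\phi]\bigr\},
\end{align*}
where $\max\emptyset=-\infty$. These are the \emph{tables} of $p$. When $v_i$ arrives, each maximum gains at most one term. So the tables can be updated in place, first $A$ and then $R$, in $O(1)$ time per entry and without the earlier vertices.

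We say that $(p,q)$ \emph{passes} if $x=q-p$ satisfies
\begin{equation}\label{eq:test}
\ip{\phi}{x}\ge A_i[\phi]\quad\text{and}\quad\ip{\psi}{x}\ge R_i[\phi,\psi]\,\ip{\phi}{x}
\qquad\text{for all $\phi,\psi\in N$ with $A_i[\phi]>0$.}
\end{equation}
An inequality with $R_i[\phi,\psi]=-\infty$ is regarded as true. Algorithm~\ref{alg:simplify} is the complete procedure.

\begin{algorithm}[ht]
\caption{{\sc Simplify}$(\eps,\delta)$}
\label{alg:simplify}
{\bf Input:} The vertices $v_1,v_2,\ldots$, one at a time.\\
{\bf Output:} After each vertex, $\sigma$ is the list of emitted points followed by the buffer $\beta$.
\begin{algorithmic}[1]
\State $P\gets\emptyset$; \ $\beta\gets$ the empty list
\For{$i=1,2,\ldots$}
  \State read $v_i$ and update the tables of every $p\in P$
  \If{some $(p,q)\in P\times(v_i+\delta U)$ passes} \Comment{$v_i$ joins the block}
    \State $\beta\gets(p,q)$
  \Else \Comment{$v_i$ opens a block}
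    \State emit $\beta$; \ $\beta\gets(v_i)$; \ $s\gets i$; \ $P\gets v_i+\delta U$
    \State discard the old tables and compute $A_s$ and $R_s$ for every $p\in P$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The tables decide ordered stabbing exactly.

\begin{lemma}\label{lem:test}
For any $q\in\real^d$, the pair $(p,q)$ passes if and only if $pq$ stabs $K_{v_s},\ldots,K_{v_i}$ in order.
\end{lemma}
\begin{proof}
Let $x=q-p$. Suppose that $pq$ stabs the sets in order, at $0\le t_s\le\cdots\le t_i\le1$. Take any $b$ and $\phi$ with $A_b[\phi]>0$, and choose $a\le b$ with $\ell_a[\phi]=A_b[\phi]$. By~\eqref{eq:member}, $t_a\ip{\phi}{x}\ge A_b[\phi]$. Hence $\ip{\phi}{x}>0$ and
\[
1\ \ge\ t_b\ \ge\ t_a\ \ge\ A_b[\phi]/\ip{\phi}{x}\ >\ 0.
\]
For $b=i$, this gives the first inequality in~\eqref{eq:test}. If $\ell_b[\psi]\le0$, it also gives, with~\eqref{eq:member},
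\[
\ip{\psi}{x}\ \ge\ \frac{\ell_b[\psi]}{t_b}\ \ge\ \frac{\ell_b[\psi]}{A_b[\phi]}\,\ip{\phi}{x}.
\]
Taking the maximum over $b$ yields the second inequality in~\eqref{eq:test}.

Conversely, suppose that~\eqref{eq:test} holds. Whenever $A_b[\phi]>0$, we have $\ip{\phi}{x}\ge A_i[\phi]\ge A_b[\phi]>0$. So the numbers
\[
t_b=\max\Bigl(\{0\}\cup\bigl\{A_b[\phi]/\ip{\phi}{x}:\ \phi\in N,\ A_b[\phi]>0\bigr\}\Bigr)
\]
lie in $[0,1]$. They are nondecreasing in $b$ because every $A_b[\phi]$ is. By~\eqref{eq:member}, it remains to check that $t_b\ip{\psi}{x}\ge\ell_b[\psi]$ for all $b$ and $\psi$. If $\ell_b[\psi]>0$, then $t_b\ip{\psi}{x}\ge A_b[\psi]\ge\ell_b[\psi]$ by the definition of $t_b$. If $\ell_b[\psi]\le0$ and $t_b=0$, there is nothing to prove. Otherwise, $\ell_b[\psi]\le0$ and $t_b=A_b[\phi]/\ip{\phi}{x}$ for some $\phi$ with $A_b[\phi]>0$. Then~\eqref{eq:test} and the definition of $R_i$ give $t_b\ip{\psi}{x}\ge A_b[\phi]\,R_i[\phi,\psi]\ge\ell_b[\psi]$.
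\end{proof}

What is left is a rounding step and the greedy argument, both along the lines of~\cite{CHJ}. Call a curve \emph{$\rho$-straight} if it is within Fr\'echet distance $\rho$ of some segment.

\begin{lemma}\label{lem:block}
Suppose that $v_i$ arrives while the current block begins at $v_s$, where $s<i$.
\begin{enumerate}[{\em (i)}]
\item If $p\in K_{v_s}$, $q\in K_{v_i}$, and $(p,q)$ passes, then $d_F(pq,\tau[v_s,v_i])\le(1+\eps)\delta$.
\item If $\tau[v_s,v_i]$ is $\delta$-straight, then $v_i$ joins the block.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:test}, there are points $y_b\in K_{v_b}$, for $s\le b\le i$, in order along $pq$. We may take $y_s=p$ and $y_i=q$. The curve $(y_s,\ldots,y_i)$ then traces $pq$, and $\|y_b-v_b\|\le(1+\eps)\delta$ by~\eqref{eq:sandwich}. Now apply~\eqref{eq:concat}.

(ii) A segment within Fr\'echet distance $\delta$ of $\tau[v_s,v_i]$ stabs $B(v_s,\delta),\ldots,B(v_i,\delta)$ in order, starting in the first ball and ending in the last. Prolong it backward to the boundary of the first ball and forward to the boundary of the last, along any line if the segment is a point. It still stabs the balls in order. Its ends are now within $\eps\delta/3$ of some $p\in v_s+\delta U$ and some $q\in v_i+\delta U$. Moving the ends to $p$ and $q$ moves the point at each parameter $t\in[0,1]$ by at most $\eps\delta/3$. Thus $pq$ stabs $B(v_s,r),\ldots,B(v_i,r)$ in order, and $(p,q)$ passes by~\eqref{eq:sandwich} and Lemma~\ref{lem:test}.
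\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $k\ge2$, and suppose that $d_F(\gamma,\tau)\le\rho$ for a curve $\gamma$ with $|\gamma|\le k$. For any indices $i_1<\cdots<i_k$, one of the subcurves $\tau[v_{i_j},v_{i_{j+1}}]$ is $\rho$-straight.
\end{lemma}
\begin{proof}
A matching of cost at most $\rho$ sends $v_{i_1},\ldots,v_{i_k}$ to $k$ points in order along $\gamma$. As $\gamma$ consists of at most $k-1$ segments, two consecutive points fall on the same one. Restrict the matching to the part between them.
\end{proof}

\begin{theorem}\label{thm:delta}
Let $\eps\in(0,1)$ and $\delta\ge0$. Whenever {\sc Simplify}$(\eps,\delta)$ has processed a prefix $\tau$ of a stream in $\real^d$, its curve $\sigma$ satisfies $d_F(\sigma,\tau)\le(1+\eps)\delta$ and $|\sigma|\le2\kappa(\tau,\delta)-2$. The algorithm needs $O(\eps^{-2(d-1)})$ working storage and $O(\eps^{-3(d-1)})$ time per vertex.
\end{theorem}
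\begin{proof}
A block with one vertex contributes that vertex to $\sigma$. Any other block contributes a segment, which is within Fr\'echet distance $(1+\eps)\delta$ of the block by Lemma~\ref{lem:block}(i), since $v+\delta U\subseteq K_v$ for all $v$. The error bound follows from~\eqref{eq:concat}.

Let $k=\kappa(\tau,\delta)$. By Lemma~\ref{lem:block}(ii), the subcurve from the first vertex of one block to the first vertex of the next is never $\delta$-straight. By Lemma~\ref{lem:pigeon}, there are therefore at most $k-1$ blocks, and $|\sigma|\le2k-2$.

The algorithm stores the two nets, the buffer, and $|U|$ starts with $O(|N|^2)$ table entries each. For each vertex, it updates or resets these entries and tests at most $|U|^2$ pairs, in $O(|N|^2)$ time per pair. Both $|U|$ and $|N|^2$ are $O(\eps^{1-d})$.
\end{proof}

This proves (A). The following two remarks are not needed elsewhere.

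\vspace{5pt}

\noindent{\bf Faster updates.} For a fixed $p$, the test~\eqref{eq:test} and the condition $q\in K_{v_i}$ are $O(|N|^2)$ linear inequalities in $q$. A linear program in a fixed number of variables can be solved deterministically in time linear in its number of constraints~\cite{Megiddo}. So we can search all of $K_{v_i}$ for $q$ instead of enumerating $v_i+\delta U$. Lemma~\ref{lem:block} still applies, and the time per vertex becomes $O(\eps^{-2(d-1)})$.

\vspace{5pt}

\noindent{\bf The original procedure.} The proof of Lemma~\ref{lem:test} uses only~\eqref{eq:member}, with arbitrary numbers $\ell_b[\phi]$. It therefore also describes the regions of possible endpoints in~\cite{CHJ}, where there are $O(\eps^{-d})$ starts and $O(\eps^{-(d-1)\lfloor d/2\rfloor})$ normals. If each region is stored as tables and a vertex of it is found by linear programming, that procedure itself runs in $O(\eps^{-d-2(d-1)\lfloor d/2\rfloor})=O(\eps^{-\alpha})$ storage and time per vertex.

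\section{Streaming $\pmb{k}$-simplification}

\subsection{Algorithm}

Fix $k\ge2$ and $\eps\in(0,1)$. Let $\eta=\eps/10$, and let $m=O(\frac1\eps\log\frac2\eps)$ be the least integer for which $\Lambda=(1+\eta)^m$ is at least $1/\eta$.

A \emph{run with tolerance $\rho$} is an instance of {\sc Simplify}$(\eta,\rho)$ that keeps its emitted points in memory. It \emph{overflows} if its curve has more than $2k-2$ vertices. By Theorem~\ref{thm:delta},
\begin{equation}\label{eq:overflow}
\text{if a run with tolerance $\rho$ overflows after reading a curve $\pi$, then $\delta^*(\pi)\ge\rho$.}
\end{equation}

We keep a queue of $m$ runs whose tolerances, from front to back, are $\delta,(1+\eta)\delta,\ldots,(1+\eta)^{m-1}\delta$. The front run supplies the answer $\sigma$. An overflow shows that $\delta$ may safely grow, so we drop the front run and add one at the back. The new run cannot see the past, and it reads the previous answer instead. This does little harm, because its tolerance is at least $1/\eta$ times the one that produced that answer.

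A single vertex can raise the optimum by an arbitrary factor, so we also need a way to jump to the right scale. We use a quantity introduced for this purpose in~\cite{CHJ}. For $\xi=(x_1,\ldots,x_{2k-1})$, let
\[
h(\xi)=\tfrac12\min_{1\le j\le k-1}d(x_{2j},\,x_{2j-1}x_{2j+1}),
\]
and let $h(\xi)=0$ if $|\xi|\le2k-2$. See Algorithm~\ref{alg:queue}.

\begin{algorithm}[ht]
\caption{{\sc Slide}$(\eps,k)$}
\label{alg:queue}
{\bf Input:} The vertices $v_1,v_2,\ldots$, one at a time.\\
{\bf Output:} After each vertex, a curve $\sigma$ with at most $2k-2$ vertices.
\begin{algorithmic}[1]
\State read $v_1$; \ $\sigma\gets(v_1)$; \ $\delta\gets0$; \ $Q\gets$ a queue of $m$ runs on $(v_1)$ with tolerance $0$
\For{$i=2,3,\ldots$}
  \State read $v_i$; \ $\xi\gets\sigma\circ(v_i)$
  \If{$h(\xi)>\Lambda\delta$}
    \State $\delta\gets h(\xi)$ \label{line:jump}
    \State $Q\gets$ new runs on $\xi$ with tolerances $\delta,(1+\eta)\delta,\ldots,(1+\eta)^{m-1}\delta$
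  \Else
    \State feed $v_i$ to every run in $Q$
    \While{some run in $Q$ overflows}
      \State remove the front run and append a new run on $\xi$ with tolerance $\Lambda\delta$
      \State $\delta\gets(1+\eta)\delta$ \label{line:step}
    \EndWhile
  \EndIf
  \State $\sigma\gets$ the curve of the front run
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The first lemma is essentially from~\cite{CHJ}. We prove it for our version of {\sc Simplify}.

\begin{lemma}\label{lem:scale}
If $|\xi|\le2k-1$, then $\delta^*(\xi)\ge h(\xi)$, and no run with tolerance $\rho\ge h(\xi)$ overflows on $\xi$.
\end{lemma}
\begin{proof}
A run never produces more vertices than it reads, so we may assume that $|\xi|=2k-1$.

A curve $(x,y,z)$ is $\rho$-straight if and only if $d(y,xz)\le2\rho$. Indeed, a segment within Fr\'echet distance $\rho$ of the curve has a point within $\rho$ of $y$, and that point is within $\rho$ of $xz$ because both ends of the segment are. Conversely, let $w$ be the point of $xz$ nearest to $y$. The translate of $(x,w,z)$ by $(y-w)/2$ traces a segment, and its vertices are at distance $\frac12d(y,xz)$ from $x$, $y$, and $z$, respectively.

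Hence $h(\xi)$ is the least $\rho$ for which one of the triples $(x_{2j-1},x_{2j},x_{2j+1})$ is $\rho$-straight. Applying Lemma~\ref{lem:pigeon} to $x_1,x_3,\ldots,x_{2k-1}$ gives $\delta^*(\xi)\ge h(\xi)$.

Now suppose that a run with tolerance $\rho$ overflows on $\xi$, so that it has at least $k$ blocks. A single edge is $\rho$-straight, so by Lemma~\ref{lem:block}(ii) every block but the last has at least two vertices. The blocks must then begin at $x_1,x_3,\ldots,x_{2k-1}$. By Lemma~\ref{lem:block}(ii) again, none of the triples is $\rho$-straight. Thus $\rho<h(\xi)$.
\end{proof}

Write $\tau_i=\tau[v_1,v_i]$.

\begin{lemma}\label{lem:invariant}
{\sc Slide} creates at most $m$ runs while processing $v_i$. Afterward,
\begin{enumerate}[{\em (i)}]
\item no run in $Q$ overflows;
\item if a run in $Q$ has tolerance $\rho$ and has read the curve $\pi$, then $d_F(\pi,\tau_i)\le2\eta\rho$;
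\item $(1-2\eta)\delta\le(1+\eta)\delta^*(\tau_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=1$ being clear. Let $\delta_0$ be the value of $\delta$ when $v_i$ arrives. By (i), $|\xi|\le2k-1$. By~\eqref{eq:concat}, Theorem~\ref{thm:delta}, and (ii) for the front run,
\[
d_F(\xi,\tau_i)\le d_F(\sigma,\tau_{i-1})\le(1+3\eta)\delta_0\le2\delta_0\le2\eta\Lambda\delta_0.
\]
In either branch, every new run has tolerance at least $\max\{\Lambda\delta_0,h(\xi)\}$. It satisfies (ii) by the display, and it does not overflow by Lemma~\ref{lem:scale}. An old run still satisfies (ii) after reading $v_i$, by~\eqref{eq:concat}. The while loop stops at the latest when all $m$ old runs are gone. This proves (i), (ii), and the bound on the number of new runs.

Consider (iii). If $\delta$ does not change, it suffices to note that $\delta^*(\tau_{i-1})\le\delta^*(\tau_i)$, as a matching can be restricted to a prefix. After line~\ref{line:jump}, we have $\delta=h(\xi)>\Lambda\delta_0$, so Lemma~\ref{lem:scale} and the display give $\delta^*(\tau_i)\ge\delta^*(\xi)-d_F(\xi,\tau_i)\ge(1-2\eta)\delta$. Finally, whenever the body of the while loop is entered, a run with some tolerance $\rho\ge\delta$ overflows. Then~\eqref{eq:overflow} and (ii) give $\delta^*(\tau_i)\ge\rho-2\eta\rho\ge(1-2\eta)\delta$, so (iii) holds after line~\ref{line:step}.
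\end{proof}

\begin{theorem}\label{thm:k}
Let $\eps\in(0,1)$ and $k\ge2$. Whenever {\sc Slide}$(\eps,k)$ has processed a prefix $\tau$ of a stream in $\real^d$, its curve $\sigma$ satisfies $|\sigma|\le2k-2$ and $d_F(\sigma,\tau)\le(1+\eps)\delta^*(\tau)$. The algorithm needs $O((k\eps^{-1}+\eps^{-(2d-1)})\log\frac2\eps)$ working storage and $O(k\eps^{-(3d-2)}\log\frac2\eps)$ time per vertex.
\end{theorem}
\begin{proof}
The size bound is Lemma~\ref{lem:invariant}(i). By Theorem~\ref{thm:delta} and parts (ii) and (iii) of that lemma,
\[
d_F(\sigma,\tau)\le(1+3\eta)\delta\le\frac{(1+3\eta)(1+\eta)}{1-2\eta}\,\delta^*(\tau)\le(1+10\eta)\,\delta^*(\tau)=(1+\eps)\,\delta^*(\tau),
\]
where we used $\eta\le1/10$. Each of the $m$ runs occupies $O(k+\eps^{-2(d-1)})$ space. For each vertex of the stream, at most $m$ old runs read one point each, and at most $m$ new runs read at most $2k-1$ points each. Reading a point takes $O(\eps^{-3(d-1)})$ time.
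\end{proof}

\section{Conclusion}

Both streaming theorems of Cheng, Huang, and Jiang follow from the fact that ordered stabbing from a fixed start is decided by running maxima indexed by pairs of normals. This also makes the exponent of $1/\eps$ linear rather than cubic in the dimension. We do not know whether $\eps^{-2(d-1)}$ is the right order of storage, or whether the factor two in the size can be lowered with storage independent of the length of the stream.

\end{document}
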